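# Robust polynomial regression with two linear programs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kane, Karmalkar and Price showed that a degree-$d$ polynomial can be recovered to uniform error $(2+\epsilon)\sigma$ from samples with noise $\sigma$, even when almost half of the samples in each Chebyshev interval are arbitrary. Their algorithm solves $O(\log_{1/\epsilon}d)$ linear programs. We give a short, self-contained proof that needs two linear programs and no iteration. The idea is to run $\ell_1$ regression over a slightly larger space of functions, where it obeys a maximum principle. The only analytic tools are Parseval's identity on a finite grid and the Cauchy–Schwarz inequality.

## 1. The theorem

Let $p$ be an unknown real polynomial of degree at most $d$, where $d\ge1$, and let $\sigma\ge0$. We are given a finite multiset $S$ of samples $(x,y)\in[-1,1]\times\mathbb R$. A sample is an *inlier* if $|y-p(x)|\le\sigma$, and an *outlier* otherwise.

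The Chebyshev partition of size $m$ consists of the cells
$$I_j=\Big[\cos\frac{\pi j}{m},\ \cos\frac{\pi (j-1)}{m}\Big],\qquad 1\le j\le m.$$
We call $S$ *$\alpha$-good* if every cell contains samples and less than an $\alpha$ fraction of them are outliers. For polynomials, $\|\cdot\|_\infty$ is the maximum norm on $[-1,1]$.

**Theorem.** *Let $0<\epsilon,\alpha<1/2$ and*
$$m\ \ge\ 27d\cdot\max\Big\{\frac5\epsilon,\ \frac1{1-2\alpha}\Big\}.$$
*If $S$ is $\alpha$-good, the algorithm of Section 2.2, which is not given $\sigma$, returns a polynomial $\hat p$ of degree at most $d$ with*
$$\|\hat p-p\|_\infty\le(2+\epsilon)\sigma .$$
*It solves two linear programs: an $\ell_1$ regression with $4d+1$ unknowns and $O(|S|)$ terms, and an $\ell_\infty$ regression with $d+1$ unknowns and $m=O(|S|)$ terms.*

This is the guarantee of the main theorem of Kane, Karmalkar and Price [KKP, Theorem 1.4], with two linear programs in place of $O(\log_{1/\epsilon}d)$. Two conventions are the same as theirs. The constant in $m=O(d/\epsilon)$ depends on $\alpha$, since their Lemma 3.3 also needs $m=\Omega(d/(1-2\alpha))$. And the slack variables of an $\ell_1$ regression are not counted among the $O(d)$ variables.

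### Previous work

Arora and Khot [AK] formalized the problem with randomly placed outliers. Guruswami and Zuckerman [GZ] gave an efficient algorithm for outlier rates below $1/\log d$, and [KKP] reached every rate below $1/2$. The simplest previous proof I know is the one in [KKP]. It has five stages.

1. Polynomials are approximated by step functions in both $L_1$ and $L_\infty$. This uses Nevai's weighted Bernstein inequality [N], with a separate argument from the Markov brothers' inequality for the end cells.
2. A quadrature lemma is deduced, and used to show that $\ell_1$ regression has $L_1$ error $O(\sigma)$.
3. The Markov brothers' inequality converts this into uniform error $O(d^2\sigma)$.
4. An $\ell_\infty$ fit to the cellwise medians of the residuals is shown to reduce the error.
5. Stage 4 is iterated until the factor $d^2$ is gone.

The multivariate extension of Arora, Bhattacharyya, Boban, Guruswami and Kelman [ABBGK] follows the same plan and uses the lemma of stage 1. Both papers note that the $\ell_1$ regression can be omitted. The number of iterations then depends on $\|p\|_\infty/\sigma$, which is a weaker result.

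### What is new

Over step functions, $\ell_1$ regression just takes a median in each cell. Its uniform error is easy to control because each cell can be adjusted separately. Polynomials of degree $d$ do not have this freedom.

We restore it by regressing over a space of dimension $4d+1$ that contains the polynomials, using only the samples near $4d+1$ nodes. Each basis function is nearly $1$ near its own node and nearly $0$ near the others. If the fit were too high at its worst node, we could lower it there and decrease the loss. So the first fit already has error about $\sigma$ at every node.

This one perturbation argument, Claim 1 below, replaces stages 2, 3 and 5. A direct kernel computation replaces stage 1. The proof uses no inequality of Bernstein, Markov or Nevai, no $L_1$ error bound, and no special treatment of the endpoints.

The kernel is a classical de la Vallée Poussin kernel; see [KS, T] for interpolation with such kernels. The median step and its analysis in Claim 2 are essentially stage 4 of [KKP], applied once. The use of $L_1$ minimization to remove sparse errors from band-limited functions goes back to Logan; see [DL].

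**Section 2 is the entire proof.** Section 3 shows that it also answers a question of [ABBGK]. Since our algorithm differs from that of [KKP], an optional appendix derives the guarantee for their algorithm too.

## 2. The proof

### 2.1 A kernel

We work on the circle $\mathbb R/2\pi\mathbb Z$. Call two angles *close* if their distance is at most $\pi/m$. Let $\mathcal T_k$ be the space of real trigonometric polynomials of degree at most $k$. Put $\delta=27d/m$, so that
$$\delta\le\epsilon/5\qquad\text{and}\qquad\delta\le1-2\alpha .$$

Let $N=4d+1$, and let $G=\{2\pi k/N:0\le k<N\}$ be the group of *nodes*. Define
$$A(t)=\frac1{2d+1}\sum_{|r|\le d}e^{irt},\qquad B(t)=\frac1N\sum_{|r|\le 2d}e^{irt},\qquad K=AB .$$
Let $V$ be the real span of the translates $K(\cdot-v)$, $v\in G$, and let
$$\omega(\theta)=\max\{|K(t)-K(\theta)|:\ t\text{ close to }\theta\}.$$

**Lemma.**

- (a) *$K(0)=1$, and $K$ vanishes at the other nodes.*
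- (b) *$\mathcal T_d\subseteq V$.*
- (c) *$\sum_{v\in G}\omega(\theta+v)\le\delta$ for every $\theta$.*

*Proof.* Part (a) holds for $B$ by summing a geometric series, and $A(0)=1$.

The functions $e^{irt}$ with $|r|\le2d$ are orthogonal on $G$. So every $g=\sum_r g_re^{irt}\in\mathcal T_{2d}$ satisfies
$$g(\theta)=\sum_{v\in G}g(v)B(\theta-v),\qquad\quad \sum_{v\in G}g(\theta+v)^2=N\sum_r|g_r|^2 .$$

For (b), let $Q\in\mathcal T_d$, fix $\theta$, and apply the first identity to $g(t)=Q(t)A(\theta-t)$. It gives $Q(\theta)=\sum_vQ(v)K(\theta-v)$.

For (c), apply the second identity to $A$, $B$, $A'$ and $B'$. The four sums of squares are at most $2$, $1$, $2d^2$ and $4d^2$, respectively. As $K'=A'B+AB'$, Cauchy–Schwarz gives
$$\sum_{v\in G}|K'(\theta+v)|\le3\sqrt2\,d\qquad\text{for all }\theta. \tag{1}$$
Since $\omega(\theta)\le\int_{-\pi/m}^{\pi/m}|K'(\theta+s)|\,ds$, the sum in (c) is at most $6\sqrt2\,\pi d/m\le\delta$. ∎

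By (a), every $h\in V$ equals $\sum_vh(v)K(\cdot-v)$. Since $G=-G$, part (c) gives
$$|h(t)-h(\theta)|\le\delta\max_G|h|\qquad\text{whenever }h\in V\text{ and }t,\theta\text{ are close}. \tag{2}$$

### 2.2 The algorithm

Substitute $x=\cos t$, and put $P(t)=p(\cos t)$. Then $P\in\mathcal T_d\subseteq V$.

Cut the circle into the arcs $J_j=[\pi(j-1)/m,\ \pi j/m]$, $1\le j\le2m$. Any two points of an arc are close, and the cosine maps each arc bijectively onto a cell. Let $S_j$ be the multiset of pairs $(t,y)$ with $t\in J_j$ and $(\cos t,y)\in S$. More than a $1-\alpha$ fraction of each $S_j$ are inliers, meaning that $|y-P(t)|\le\sigma$.

For each node $v$, fix an arc $J_{j(v)}$ containing $v$. For each $j\le m$, fix any point $\tau_j\in J_j$.

> **Step 1.** Find $f\in V$ minimizing
> $$L(f)=\sum_{v\in G}\ \operatorname*{mean}_{(t,y)\in S_{j(v)}}|y-f(t)| .$$
>
> **Step 2.** For $j\le m$, put
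> $$z_j=f(\tau_j)+\operatorname*{median}_{(t,y)\in S_j}\big(y-f(t)\big).$$
> Output a polynomial $\hat p$ of degree at most $d$ minimizing $\max_{j\le m}|\hat p(\cos\tau_j)-z_j|$.

The nodes are more than $\pi/m$ apart, so the arcs $J_{j(v)}$ are distinct and $L$ has $O(|S|)$ terms. Also $m\le2|S|$, because every cell contains a sample. Hence the two regressions have the stated sizes. The only other work is to write them down and take the medians.

### 2.3 Analysis

Put $h=f-P\in V$ and $M=\max_G|h|$.

**Claim 1 (maximum principle).** $M\le\sigma/(1-\delta)$.

*Proof.* Choose a node $u$ with $|h(u)|=M$. Negating $f$, $P$ and all the $y$'s if necessary, assume $h(u)=M$. Suppose that
$$\lambda:=(1-\delta)M-\sigma>0 .$$
By (2), every inlier $(t,y)\in S_{j(u)}$ lies at least $\lambda$ below $f$:
$$f(t)-y\ \ge\ h(t)-\sigma\ \ge\ \lambda .$$

Lower the fit at $u$ by setting $f_1=f-\lambda K(\cdot-u)\in V$. For any node $v$ and any $(t,y)\in S_{j(v)}$, the angles $t-u$ and $v-u$ are close, so
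$$|y-f_1(t)|\ \le\ |y-f(t)+\lambda K(v-u)|+\lambda\,\omega(v-u).$$
By (a), the first term on the right is

- equal to $|y-f(t)|$ if $v\ne u$;
- equal to $|y-f(t)|-\lambda$ if $v=u$ and the sample is an inlier;
- at most $|y-f(t)|+\lambda$ if $v=u$ and the sample is an outlier.

Take means, sum over $v$, and use (c):
$$L(f_1)\ <\ L(f)-(1-2\alpha)\lambda+\delta\lambda\ \le\ L(f).$$
This contradicts the minimality of $f$. ∎

**Claim 2.** *For any $f\in V$ used in Step 2, we have $(1-\delta)\|\hat p-p\|_\infty\le2(\sigma+\delta M)$.*

*Proof.* Put $W=\sigma+\delta M$. For an inlier $(t,y)\in S_j$, the number
$$f(\tau_j)+y-f(t)\ =\ P(\tau_j)+\big(y-P(t)\big)+\big(h(\tau_j)-h(t)\big)$$
is within $W$ of $P(\tau_j)$, by (2). The inliers are a strict majority, so $|z_j-P(\tau_j)|\le W$.

Thus $p$ fits all the $z_j$ to within $W$, and so does the minimizer $\hat p$. The function $g(t)=(\hat p-p)(\cos t)$ therefore satisfies $|g(\tau_j)|\le2W$ for all $j\le m$. It lies in $V$, and every $t\in[0,\pi]$ is close to some $\tau_j$. So (2) gives $\max|g|\le2W+\delta\max|g|$. ∎

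Combining the two claims, and using $\delta\le\epsilon/5$ and $\epsilon<1/2$,
$$\|\hat p-p\|_\infty\ \le\ \frac{2\sigma}{(1-\delta)^2}\ \le\ \frac{2\sigma}{1-2\epsilon/5}\ \le\ (2+\epsilon)\sigma .$$
This proves the theorem. ∎

## 3. A by-product: several variables

Fix $n$. Let $p$ have degree at most $d$ in each of $n$ variables, and take as cells the products $I_{j_1}\times\dots\times I_{j_n}$. The algorithm of [ABBGK] that achieves error $(2+\epsilon)\sigma$, in time independent of $\|p\|_\infty/\sigma$, uses $\operatorname{poly}(d^{n^2},\epsilon^{-n})$ random samples. That paper asks whether the optimal number of samples suffices for this guarantee. It does.

**Corollary.** *The theorem holds on $[-1,1]^n$ with $27$ replaced by $27n2^{n-1}$. The two regressions have $(4d+1)^n$ and $(d+1)^n$ unknowns, and $O_n(|S|)$ terms.*

*Proof.* Use the kernel $\prod_iK(t_i)$, the nodes $G^n$, and products of arcs. Call two points close if they are close in every coordinate. Parts (a) and (b) of the Lemma pass to products. Expanding the product shows that the new function $\omega_n$ satisfies
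$$\omega_n(\theta)\le\prod_i\big(|K(\theta_i)|+\omega(\theta_i)\big)-\prod_i|K(\theta_i)| .$$
In one variable, Cauchy–Schwarz as in (1) gives $\sum_{v\in G}|K(\theta+v)|\le\sqrt2$. Hence
$$\sum_{v\in G^n}\omega_n(\theta+v)\le(\sqrt2+\delta)^n-(\sqrt2)^n\le n2^{n-1}\delta .$$
Inequality (2) and Sections 2.2–2.3 now apply with $n2^{n-1}\delta$ in place of $\delta$. ∎

Now draw $s$ independent sample locations, each corrupted independently with probability at most $\rho<1/2$. Take $\alpha=(\rho+1/2)/2$ and $m=\Theta_{n,\rho}(d/\epsilon)$. By Chernoff bounds, a cell of probability $\mu$ violates $\alpha$-goodness with probability at most $2e^{-c_\rho s\mu}$. A union bound gives success probability at least $2/3$ in the following two cases.

- **Chebyshev measure.** Every cell has $\mu=m^{-n}$, so $s=O_{n,\rho}\big((d/\epsilon)^n\log(d/\epsilon)\big)$ suffices.
- **Uniform measure.** We have
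$$|I_j|=2\sin\frac{(2j-1)\pi}{2m}\,\sin\frac{\pi}{2m}\ \ge\ \frac{2\min(j,\,m+1-j)}{m^2}. \tag{3}$$
For $s=Cm^{2n}/c_\rho$, the failure probability is therefore at most $2^{n+1}\sum_{k_1,\dots,k_n\ge1}e^{-Ck_1\cdots k_n}$. This tends to $0$ as $C\to\infty$, so $s=O_{n,\rho}\big((d/\epsilon)^{2n}\big)$ suffices.

For fixed $n$, $\epsilon$ and $\rho>0$, these bounds match the lower bounds $\Omega(d^n\log d)$ and $\Omega(d^{2n})$ of [ABBGK].

## Appendix. The original algorithm

Nothing above depends on this appendix. It shows that the same Lemma also gives the guarantee for Algorithm 2 of [KKP] itself.

That algorithm starts from the polynomial $q_0$ of degree at most $d$ minimizing $\sum_j|I_j|\operatorname{mean}_{x\in I_j}|y-q_0(x)|$. It then obtains $q_{k+1}$ by running Step 2 with $f(t)=q_k(\cos t)$. Take $m=\lceil C_\alpha d/\epsilon\rceil$ with $C_\alpha$ large, so that in particular $\delta\le\epsilon/14$. Put $E_k=\|q_k-p\|_\infty$. Claim 2 gives $(1-\delta)E_{k+1}\le2\sigma+2\delta E_k$, so
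$$E_k\le\frac{2\sigma}{1-3\delta}+\epsilon^kE_0\le\Big(2+\frac\epsilon2\Big)\sigma+\epsilon^kE_0 .$$
Thus $O_\alpha(1+\log_{1/\epsilon}d)$ rounds suffice, once we show that $E_0=O_\alpha(m^2\sigma)$.

Write $\|\cdot\|_1$ for the $L_1$ norm on $[0,2\pi]$, and $\lesssim$ for an inequality up to an absolute constant. For $g\in\mathcal T_d$, the Lemma gives $g(\theta+s)=\sum_vg(\theta+v)K(s-v)$. Differentiating at $s=0$, integrating over $\theta$ and using (1), we get $\|g'\|_1\le5d\|g\|_1$. The same holds with $d+1$ in place of $d$.

Let $h(t)=(q_0-p)(\cos t)$ and $H(t)=h(t)\sin t\in\mathcal T_{d+1}$. We have
$$\max|h|\le\|h\|_1/(2\pi)+\|h'\|_1\le6d\|h\|_1 .$$
The set where $|\sin t|\le1/(80d)$ has measure at most $\pi/(40d)$, so it carries at most half of $\|h\|_1$. Hence $\|h\|_1\le160d\|H\|_1$.

For $j\le m$, let $a_j=\max_{J_j}|h|$ and $b_j=\int_{J_j}|h'|$. For every $t\in J_j$ we have $|I_j|=\int_{J_j}\sin\le\frac\pi m(\sin t+\frac\pi m)$. Also $h'\sin=H'-h\cos$. Therefore
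$$\sum_j|I_j|b_j\ \lesssim\ \frac{\|H'\|_1+\|h\|_1}{m}+\frac{\|h'\|_1}{m^2}\ \lesssim\ \frac dm\|H\|_1\ \lesssim\ \frac dm\sum_j|I_j|a_j .$$
For large $C_\alpha$, the left side is thus at most $\frac{1-2\alpha}2\sum_j|I_j|a_j$.

In cell $j$, the difference $|y-q_0(x)|-|y-p(x)|$ is at least $a_j-b_j-2\sigma$ for an inlier, and at least $-a_j$ for an outlier. By the minimality of $q_0$,
$$0\ \ge\ \sum_j|I_j|\big((1-2\alpha)a_j-b_j-2\sigma\big)\ \ge\ \frac{1-2\alpha}2\sum_j|I_j|a_j-4\sigma .$$
Since $|I_j|\ge2/m^2$ by (3), we conclude that $E_0=\max_ja_j\le4m^2\sigma/(1-2\alpha)$. ∎

## References

- [ABBGK] V. Arora, A. Bhattacharyya, M. Boban, V. Guruswami, E. Kelman. *Outlier robust multivariate polynomial regression.* ESA 2024. arXiv:2403.09465.
- [AK] S. Arora, S. Khot. *Fitting algebraic curves to noisy data.* STOC 2002; J. Comput. System Sci. 67 (2003).
- [DL] D. Donoho, B. Logan. *Signal recovery and the large sieve.* SIAM J. Appl. Math. 52 (1992).
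- [GZ] V. Guruswami, D. Zuckerman. *Robust Fourier and polynomial curve fitting.* FOCS 2016.
- [KKP] D. Kane, S. Karmalkar, E. Price. *Robust polynomial regression up to the information theoretic limit.* FOCS 2017. arXiv:1708.03257.
- [KS] O. Kis, J. Szabados. *On some de la Vallée Poussin type discrete linear operators.* Acta Math. Hungar. 47 (1986), 239–260.
- [N] P. Nevai. *Bernstein's inequality in $L^p$ for $0<p<1$.* J. Approx. Theory 27 (1979).
- [T] W. Themistoclakis. *Some interpolating operators of de la Vallée Poussin type.* Acta Math. Hungar., 1999.
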